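# On the Growth of Massive MIMO Capacity with Arbitrary Spatial Correlation

Claude

*Autonomous unpublished manuscript*

**Abstract.** Spatial correlation is known to remove the pilot contamination ceiling of massive MIMO. How fast the capacity can then grow with the number $M$ of antennas has remained open. We answer this question for the uplink with fixed signal-to-noise ratio (SNR), coherence time $T$, and no prior channel state information. To this end, we define a geometric quantity $D$, the *effective correlation diversity* of the user covariance matrices. For every family of covariance matrices of bounded norm, $D$ determines the sum capacity to within a logarithmic factor. The lower bound uses pilot reuse and a linear receiver, while the upper bound holds for all codes, even with user cooperation. With polynomially many users, the largest possible growth exponent is $1/2$. Generic eigenspaces attain it, and for them we find the exact limit of the capacity divided by $\sqrt M$. Uniform linear arrays have exponent $1/3$ under flat angular spectra and $1/5$ under Laplacian ones.

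**Index Terms.** Massive MIMO, multiple-access channel, noncoherent capacity, pilot contamination, spatial correlation.

## I. Introduction

The coherence time has long been regarded as the bottleneck of large antenna arrays. Under independent and identically distributed (i.i.d.) fading, the multiplexing gain cannot exceed $T/4$ [1]. Users that share a pilot contaminate each other's channel estimates, and their rates under conventional processing saturate as $M$ grows [2]. Energy-based noncoherent schemes avoid pilots, but their rates grow only logarithmically in $M$ [3].

Another line of work shows that spatial correlation changes this picture. Users with orthogonal covariance eigenspaces can share a pilot without contamination [4], [5]. Nam, Caire, Ko, and Ha [6] called this resource *transmit correlation diversity*. They showed that $G$ such user groups raise the multiplexing gain of pilot-aided systems to $TG/4$. Björnson, Hoydis, and Sanguinetti [7] later proved that asymptotic linear independence of the covariance matrices already removes the saturation; see also [8]. Their number of users is fixed, and their rates grow like $\ln M$. Covariance matrices of rank $o(M)$ were treated in [9]. Other converse results for correlated noncoherent channels, such as [10], [11], concern a fixed array at high SNR.

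These works leave two questions open in the setting of [7], where the covariance matrices have bounded norm. How fast can the capacity grow when the number of users may grow with the array? Which property of the covariance matrices decides the answer? Linear independence alone cannot decide it, because nearly dependent matrices are indistinguishable at finite SNR. To our knowledge, no matching converse was available for general covariance families.

In this paper we make the pilot reuse of [6] quantitative. Users share a pilot when each covariance matrix is far enough from the span of the others. This leads to a single parameter $D$, and we prove that for fixed $T$ and SNR the sum capacity $C$ of $K$ users satisfies
$$c_1D\le C\le c_2D\ln(2MK).$$
The growth exponent of $C$ is thereby settled for every covariance family with polynomially many users. It is at most $1/2$. For generic eigenspaces and $K\sim\alpha\sqrt M$, we remove the logarithmic gap and obtain the exact constant in front of $\sqrt M$.

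Several tools are borrowed. The receiver is a bilinear equalizer as in [8], and users are selected by the maximal-volume principle [12]. The converse combines the covering bound of Yang and Barron [13] with Maurey's sampling argument [14]. The exact limit rests on local asymptotic normality [15]. A related square-root threshold, with bandwidth in place of correlation, was found for the wideband single-user channel in [16].

Section II gives the model and defines $D$. Section III bounds the capacity for arbitrary correlation. Section IV evaluates it for generic eigenspaces and linear arrays, and Section V concludes.

*Notation:* $\|\cdot\|$ is the Euclidean or spectral norm, and $\|\cdot\|_F$ is the Frobenius norm. Hermitian matrices form a real Euclidean space with inner product $\operatorname{tr}(AB)$. Spans and distances refer to this space. The number of nonzero entries of a vector $n$ is $\|n\|_0$. Rates are in nats.

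## II. Preliminaries

### A. System Model

A base station with $M$ antennas serves $K$ single-antenna users. In a coherence block of $T\ge2$ symbols it receives
$$Y=\sum_{k=1}^K h_kx_k^{\mathsf T}+Z. \tag{1}$$
Here $x_k\in\mathbb C^T$ is the input of user $k$, and $Z$ has i.i.d. $\mathcal{CN}(0,1)$ entries. The channels $h_k\sim\mathcal{CN}(0,R_k)$ are independent across users and blocks. The matrices $R_k$ are known to all, and the realizations $h_k$ to nobody.

We absorb the common norm bound into the SNR, so that $0\preceq R_k\preceq I$. To exclude a degenerate case, we assume $\|R_k\|_F\ge1$ for some $k$. Given $X=(x_1,\dots,x_K)$, the vector $y=\operatorname{vec}(Y)$ is Gaussian with covariance
$$\Sigma_X=I+\sum_k x_kx_k^{\mathsf H}\otimes R_k. \tag{2}$$

The total power constraint is $\sum_k\mathbb E\|x_k\|^2\le PT$ in each block. The sum capacity is
$$C=\frac1T\sup I(X;Y),$$
where the supremum is over independent inputs. Allowing arbitrary joint input laws gives the cooperative capacity $C_{\rm co}\ge C$.

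### B. Summary of Pilot Reuse under the Unitary Structure

In [6], the users form $G$ groups with mutually orthogonal eigenspaces. One user from each group can send the same pilot, since projecting onto an eigenspace removes the other groups. Half a block of training therefore supports $TG/2$ users.

We keep this reuse but change the projection. We project the sample correlation between the pilot and data observations, in the space of Hermitian matrices. The eigenspaces may then overlap or even coincide.

### C. Effective Correlation Diversity

**Definition 1 (Effective Correlation Diversity).** Let
$$D=\inf_{\mathcal L,\mathcal E}\Big\{T\dim\mathcal L+|\mathcal E|+\sqrt T\,\max_{k\notin\mathcal E}\operatorname{dist}(R_k,\mathcal L)\Big\}. \tag{3}$$
The infimum is over subspaces $\mathcal L$ of Hermitian $M\times M$ matrices and sets $\mathcal E$ of users. An empty maximum is zero.

Each dimension of $\mathcal L$ counts like one group in [6]. The users in $\mathcal E$ are counted individually, and the last term accounts for all remaining variation. Clearly
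$$1\le D\le\min\big\{K,\ \sqrt{MT},\ T\dim\operatorname{span}\{R_k\}\big\}. \tag{4}$$
Moreover, $D\ge T$ as soon as $T$ users have $\|R_k\|_F^2\ge T$, which is the usual situation with a large array.

## III. Impact of Correlation on the Sum Capacity

### A. Bounds for Arbitrary Correlation

Let $\rho=P/(1+P)$ and $\Lambda=(1+P)MKT$.

**Theorem 1.** *For every covariance family of Section II-A,*
$$\frac D{24}\ln\Big(1+\frac{\rho^2D}{D+4T}\Big)\le C\le C_{\rm co}\le35(1+P)\,D\ln\Lambda. \tag{5}$$

*Proof:* The lower bound is proved in Section III-B and the upper bound in Appendix A. ∎

For $D\ge T$, the left side is at least $(D/24)\ln(1+\rho^2/5)$, so both constants depend on $P$ alone. Combining (4) and (5) gives the growth exponent.

**Corollary 1.** *Fix $T$ and $P$, and let $K$ be polynomially bounded in $M$. Uniformly over covariance families,*
$$\ln C=\ln D+O(\ln\ln M),\qquad C=O(\sqrt M\ln M).$$

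**Remark 1.** The logarithm in (5) cannot simply be deleted. A single user with $R_1=I$ has $D=1$, while the scheme below gives $C\ge\frac12\ln(1+\rho^2M)$.

### B. Pilot-Aided System

Set
$$\tau=\lfloor T/2\rfloor,\qquad m=\Big\lceil\frac D{4T}\Big\rceil,\qquad\theta=\frac D{2\sqrt T}.$$

*1) User selection:* For a set $S$ of users, let $\operatorname{vol}(S)$ be the square root of the Gram determinant of $\{R_k\}_{k\in S}$, with $\operatorname{vol}(\emptyset)=1$. For $i=1,\dots,\tau$, choose $S_i$ to maximize $\operatorname{vol}(S)/\theta^{|S|}$ among the sets of at most $m$ users not yet selected.

Adding a user multiplies the volume by the distance of its covariance from the current span. Maximality therefore gives two properties.

- Each $R_k$ with $k\in S_i$ is at distance at least $\theta$ from the span of the other members of $S_i$.
- If $|S_i|<m$, every user outside $S_1\cup\dots\cup S_i$ is within distance $\theta$ of $\operatorname{span}\{R_k:k\in S_i\}$.

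Let $N_0=\sum_i|S_i|$. If all the sets have size $m$, then $N_0=\tau m\ge D/12$, since $\tau\ge T/3$. Otherwise, take $\mathcal L$ in (3) to be the span of a set of size less than $m$, and take $\mathcal E=\bigcup_iS_i$. Then
$$D\le T(m-1)+N_0+\sqrt T\theta\le\tfrac34D+N_0.$$
In both cases $N_0\ge D/12$. We retain $N=\lceil D/12\rceil\le D$ of the selected users and silence all others.

*2) Training and data:* In symbol $i\le\tau$, the retained users of $S_i$ send the pilot $\sqrt a$, where $a=P/m$. The received vector $y_i$ has covariance $Q_i\preceq(1+P)I$. In the other $T-\tau$ symbols, all retained users send independent $\mathcal{CN}(0,p)$ data, where $p=P/N$. The power constraint is met.

*3) Reception:* For a retained $k\in S_i$, take the component of $R_k$ orthogonal to the other members of $S_i$, and normalize it to $B_k$ with $\|B_k\|_F=1$. Thus $\operatorname{tr}(B_kR_k)\ge\theta$, and $\operatorname{tr}(B_kR_j)=0$ for the other $j\in S_i$. In data symbol $t$, form
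$$v_{kt}=y_i^{\mathsf H}B_ky_t.$$
Given $X$, the vectors $y_i$ and $y_t$ are jointly circularly symmetric Gaussian. The fourth-moment formula yields
$$\mathbb E[v_{kt}\mid X]=\sqrt a\operatorname{tr}(B_kR_k)\,x_{kt},$$
$$\operatorname{Var}(v_{kt}\mid X)=\operatorname{tr}\Big[B_k\Big(I+\sum_j|x_{jt}|^2R_j\Big)B_kQ_i\Big].$$
The variance has mean at most $(1+P)^2$. Hence $v_{kt}$ is a multiple of $x_{kt}$ plus uncorrelated noise. Bounding $h(x_{kt}\mid v_{kt})$ by the Gaussian entropy of the linear estimation error gives
$$I(x_{kt};v_{kt})\ge\ln\Big(1+\frac{ap\operatorname{tr}(B_kR_k)^2}{(1+P)^2}\Big)\ge\ln\Big(1+\frac{\rho^2D}{D+4T}\Big).$$
The last step uses $N\le D$ and $4Tm\le D+4T$.

The data symbols are independent, so $I(X;Y)\ge\sum_{k,t}I(x_{kt};v_{kt})$. This sum has $N(T-\tau)\ge DT/24$ terms, which proves the lower bound in (5). ∎

### C. Large Total Power

One may suspect that the square-root ceiling is caused by the fixed total power. For well-conditioned covariance matrices it is not.

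**Theorem 2.** *If $R_k\succeq\epsilon I$ for all $k$, where $\epsilon>0$, then for every $P$,*
$$C_{\rm co}\le16T\ln\Lambda+35(1+\epsilon^{-1})\,D\ln\big((1+\epsilon^{-1})MKT\big). \tag{6}$$

*Proof:* See Appendix A. ∎

For fixed $\epsilon$, Corollary 1 therefore holds for any $P\ge1$ that is polynomially bounded in $M$. This includes a fixed power per user.

## IV. Fundamental Limits for Specific Correlation Models

Throughout this section, $T$ and $P$ are fixed and $M\to\infty$.

### A. Generic Eigenspaces

Consider families of the form $R_k=\mu I+E_k$ with $\operatorname{tr}E_k=0$, and put $\Gamma_{jk}=\operatorname{tr}(E_jE_k)/M$. We assume that $\mu$ and $\sigma$ are constants and that
$$\Gamma_{kk}=\sigma^2>0,\qquad\max_k\sum_{j\ne k}\Gamma_{jk}^2\to0. \tag{7}$$

Let $W$ be a standard Gaussian element of the space of Hermitian $T\times T$ matrices, with density proportional to $e^{-\operatorname{tr}W^2/2}$. Define
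$$c_T(b)=\sup\big\{I(u;\,uu^{\mathsf H}+W):\ u\in\mathbb C^T,\ \mathbb E\|u\|^2\le b\big\}.$$
This capacity-cost function is finite, concave, and nondecreasing. It is positive and continuous for $b>0$.

**Theorem 3.** *Under (7), if $K/\sqrt M\to\alpha\in(0,\infty)$, then*
$$\lim_{M\to\infty}\frac C{\sqrt M}=\frac\alpha T\,c_T\Big(\frac{\sigma PT}{\alpha(1+\mu P)}\Big). \tag{8}$$

*Proof:* See Appendix B. ∎

Thus the uplink decouples, to first order, into $K$ parallel channels with output $uu^{\mathsf H}+W$.

**Example 1.** Fix $G\ge2$, and let the $R_k$ be independent, uniformly distributed orthogonal projections of rank $M/G$. Then $\mu=1/G$ and $\sigma^2=(G-1)/G^2$. Each $E_k$ is isotropic in the space of traceless Hermitian matrices, which has dimension $M^2-1$. Hence
$$\mathbb E\sum_k\sum_{j\ne k}\Gamma_{jk}^2\le\frac{K^2\sigma^4}{M^2-1}\to0,$$
and (8) holds in probability. If eigenspaces of the same rank are instead arranged in $G$ orthogonal groups, then $D\le TG$ and $C=O(\ln M)$.

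### B. Uniform Linear Arrays

Let $r_n$ be the Fourier coefficients of a fixed angular power spectrum $0\le f\le1$, expressed in spatial frequency. Suppose that the users see equally spaced shifts of this spectrum:
$$[R_k]_{pq}=r_{p-q}\,e^{2\pi\mathrm i(p-q)k/K}. \tag{9}$$
Let $K\ge2M$ be polynomially bounded in $M$.

**Corollary 2.** *Suppose that, for some $s>1/2$ and positive constants $\gamma_1,\gamma_2$,*
$$|r_n|\le\gamma_2n^{-s},\qquad\max\{|r_n|,|r_{n+1}|\}\ge\gamma_1n^{-s}\qquad(n\ge1).$$
*Then $D=\Theta(M^{1/(2s+1)})$, and hence $\ln C/\ln M\to1/(2s+1)$.*

*Proof:* For the upper bound on $D$, let $\mathcal E$ be empty. Let $\mathcal L$ consist of the Hermitian Toeplitz matrices supported on the diagonals $|n|\le j$. Then $\dim\mathcal L=2j+1$ and
$$\operatorname{dist}(R_k,\mathcal L)^2\le M\sum_{|n|>j}|r_n|^2=O(Mj^{1-2s}). \tag{10}$$
Taking $j=\lceil M^{1/(2s+1)}\rceil$ gives the claim.

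For the lower bound, note that $K\ge2M$ makes the exponentials in (9) orthogonal over $k$. The second-moment operator of the family $\{R_k\}$, acting on complex matrices, therefore has eigenvalues $(M-|n|)|r_n|^2$ for $|n|<M$.

Fix $\mathcal L$ and $\mathcal E$. Let $D'\ge1$ be the value of the expression in (3), let $\theta'$ be the maximal distance in it, and put $j=\dim\mathcal L+1\le2D'$. If $8j>M$, then $D'>M/16$ and we are done.

Otherwise, each of the $2j$ index pairs $(1,2),\dots,(4j-1,4j)$ supplies an eigenvalue of at least $\frac M2\gamma_1^2(4j)^{-2s}$. The mean squared distance to $\mathcal L$ is at least the sum of all but the $j-1$ largest eigenvalues. It is thus at least $cMj^{1-2s}$ for a constant $c>0$.

The same mean is at most $\theta'^2+|\mathcal E|M/K\le D'^2$. Together with $j\le2D'$, this gives $D'^{\,2s+1}\ge c\,2^{1-2s}M$. ∎

### C. Summary

For fixed coherence time and SNR, the results compare as follows.

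- With i.i.d. fading or a fixed number of distinct covariance matrices, $C=O(\ln M)$ for polynomially many users.
- In the exponential correlation model, $r_n$ decays geometrically. The first inequality in (10) gives $D=O(\ln M)$, so $C=O(\ln^2M)$.
- A wrapped Laplacian spectrum has $s=2$, and the exponent is $1/5$.
- A flat spectrum on an arc of length $w\in(0,1)$, the usual approximation of the one-ring model, has $|r_n|=|\sin\pi nw|/(\pi n)$. Here $s=1$, and the exponent is $1/3$.
- Generic eigenspaces attain the largest possible exponent, $1/2$.

## V. Concluding Remarks

We have determined the growth exponent of the noncoherent uplink sum capacity for arbitrary covariance matrices of bounded norm. Reusing pilots among users with well-separated covariance matrices attains this exponent. Neither blind decoding nor user cooperation improves it. At finite SNR, a fixed number of orthogonal groups is far from the best arrangement, since overlapping generic eigenspaces turn logarithmic growth into square-root growth.

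For a general family, our bounds still differ by a logarithmic factor, and the exact constant is obtained only under (7). We have not proved a converse for the downlink, and we have not accounted for the cost of learning the covariance matrices.

## Appendix A: Proof of the Upper Bounds in Theorems 1 and 2

We use two lemmas.

**Lemma 1.** *Given $X$, let $y\sim\mathcal{CN}(0,\Sigma_X)$ with $\Sigma_X\succeq I$. Let $n$ be a discrete random variable that is conditionally independent of $y$ given $X$. For any Hermitian matrix $\hat\Sigma(n)$,*
$$I(X;y)\le H(n)+\mathbb E\|\Sigma_X-\hat\Sigma(n)\|_F^2.$$

*Proof:* Projection onto the closed convex set $\{\Sigma\succeq I\}$ does not increase the distance to $\Sigma_X$. We may therefore assume $\hat\Sigma\succeq I$. Writing KL for relative entropy,
$$I(X;y)\le H(n)+I(X;y\mid n)\le H(n)+\mathbb E\,\mathrm{KL}\big(\mathcal{CN}(0,\Sigma_X)\,\|\,\mathcal{CN}(0,\hat\Sigma)\big).$$
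Put $\Delta=\Sigma_X-\hat\Sigma$. This divergence and its reverse sum to $\operatorname{tr}(\hat\Sigma^{-1}\Delta\Sigma_X^{-1}\Delta)\le\|\Delta\|_F^2$. ∎

**Lemma 2.** *For a random $n\in\mathbb Z^q$, any $\xi\in(0,1]$, and any $A\ge1$,*
$$H(n)\le\xi q+\mathbb E\|n\|_0\ln\frac{4A^2}\xi+\frac{2\,\mathbb E\|n\|_1}A. \tag{11}$$
*In particular, if $A\ge\mathbb E\|n\|_1$, then*
$$H(n)\le3+\mathbb E\|n\|_0\ln(4qA^2). \tag{12}$$

*Proof:* Give weight $1$ to the integer $0$ and weight $\xi/(4j^2)$ to each $j\ne0$. The weights sum to at most $1+\xi$. Cross-entropy with the normalized product law gives
$$H(n)\le\xi q+\mathbb E\sum_{i:n_i\ne0}\ln(4n_i^2/\xi).$$
Now use $\ln|j|\le\ln A+|j|/A$. For (12), take $\xi=1/q$. ∎

We also need the map $\phi(w)=ww^{\mathsf H}/\|w\|$, with $\phi(0)=0$. For nonzero $w,w'$, put $c=|w^{\mathsf H}w'|/(\|w\|\|w'\|)$. Since $1-c^2\le2(1-c)$,
$$\|\phi(w)-\phi(w')\|_F^2=(\|w\|-\|w'\|)^2+2\|w\|\|w'\|(1-c^2)\le2\|w-w'\|^2. \tag{13}$$
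The bound also holds when one of the vectors is zero.

### A. Upper Bound in Theorem 1

Take any joint input law that meets the power constraint. Fix $\mathcal L$ and $\mathcal E$, and put
$$\ell=\dim\mathcal L,\qquad\theta=\max_{k\notin\mathcal E}\operatorname{dist}(R_k,\mathcal L),\qquad D'=T\ell+|\mathcal E|+\sqrt T\theta.$$
Write $R_k=L_k+F_k$. For $k\notin\mathcal E$, let $L_k$ be the projection of $R_k$ onto $\mathcal L$. For $k\in\mathcal E$, let $L_k=0$. Both parts have Frobenius norm at most $\sqrt M$. We describe $\Sigma_X$ in three steps.

*Step 1.* The matrix $\sum_kx_kx_k^{\mathsf H}\otimes L_k$ lies in a real space of dimension $T^2\ell$. Round its coordinates in an orthonormal basis toward zero to integers. The squared error is at most $T^2\ell$. Since $\ell\le M^2$, the expected $\ell_1$ norm of these integers is at most $PT^2M^{3/2}$.

*Step 2.* Set $\pi_k=1$ for $k\in\mathcal E$, and set $\pi_k=\min\{1,\theta\|x_k\|^2/\sqrt T\}$ otherwise. Given $X$, keep each user independently with probability $\pi_k$. Put $w_k=\|x_k\|x_k/\pi_k$ if user $k$ is kept, and $w_k=0$ if not.

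If $\pi_k=0$, then $x_kx_k^{\mathsf H}\otimes F_k=0$. Hence $\sum_k\phi(w_k)\otimes F_k$ is a conditionally unbiased estimate of $\sum_kx_kx_k^{\mathsf H}\otimes F_k$. Its conditional mean squared error is
$$\sum_{k:\,0<\pi_k<1}(\pi_k^{-1}-1)\|x_k\|^4\|F_k\|_F^2\le\sqrt T\theta\sum_k\|x_k\|^2,$$
whose mean is at most $PT^{3/2}\theta$. On average, at most $|\mathcal E|+P\sqrt T\theta$ users are kept. Also, $\sum_k\mathbb E\|w_k\|\le PT$.

*Step 3.* Round the $2T$ real coordinates of each $w_k$ toward zero to multiples of $\delta=1/(2K\sqrt{MT})$. By (13), this changes the estimate by at most $K\cdot2\delta\sqrt T\cdot\sqrt M=1$ in Frobenius norm. The integer multipliers have expected $\ell_1$ norm at most
$$\sqrt{2T}\,PT/\delta=2\sqrt2\,PKT^2\sqrt M.$$

Collect the integers of Steps 1 and 3 in a vector $n$. Its length $q$ and its norms satisfy
$$q\le2\Lambda^2,\qquad\mathbb E\|n\|_1\le4\Lambda^2,\qquad\mathbb E\|n\|_0\le2(1+P)TD'.$$
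Take $A=4\Lambda^2$ in (12). Since $\Lambda\ge2$, we have $4qA^2\le128\Lambda^6\le\Lambda^{13}$, and so
$$H(n)\le3+26(1+P)TD'\ln\Lambda.$$
The total mean squared error is at most
$$3(T^2\ell+PT^{3/2}\theta+1)\le3(1+P)TD'+3.$$
Lemma 1 and $TD'\ge2$ now give
$$I(X;Y)/T\le(1+P)D'(26\ln\Lambda+6)\le35(1+P)D'\ln\Lambda.$$
Taking the infimum over $\mathcal L$ and $\mathcal E$ completes the proof. ∎

The argument is unchanged if the identity in (2) is replaced by any known matrix, provided that $\Sigma_X\succeq I$ almost surely.

### B. Proof of Theorem 2

Let $S=\sum_kx_kx_k^{\mathsf H}$. Round the $T^2$ coordinates of $\epsilon S$ in an orthonormal basis toward zero to multiples of $1/(4T)$. The result $\hat S$ satisfies $\|\hat S-\epsilon S\|\le1/4$. The integer multipliers have expected $\ell_1$ norm at most $4PT^3\le4\Lambda^3$. By (12),
$$H(\hat S)\le3+T^2\ln(64\Lambda^8)\le16T^2\ln\Lambda.$$

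Put $\Phi=\frac34I+\hat S$, so that $\frac12I+\epsilon S\preceq\Phi\preceq I+\epsilon S$. Since $R_k\succeq\epsilon I$, we have $\Sigma_X\succeq\Phi\otimes I$.

Condition on $\hat S$ and multiply $y$ by $\Phi^{-1/2}\otimes I$. With $\tilde x_k=\Phi^{-1/2}x_k$, the covariance becomes
$$\Phi^{-1}\otimes I+\sum_k\tilde x_k\tilde x_k^{\mathsf H}\otimes R_k\succeq I.$$
Moreover, $\sum_k\|\tilde x_k\|^2=\operatorname{tr}(\Phi^{-1}S)\le T/\epsilon$. The preceding argument therefore bounds $I(X;Y\mid\hat S)$ with $1/\epsilon$ in place of $P$. Adding $H(\hat S)$ and dividing by $T$ gives (6). ∎

## Appendix B: Proof of Theorem 3

Two facts are used in both directions.

*Fact 1.* Let $g\sim\mathcal{CN}(0,I)$ and let $\Psi$ be Hermitian. Then $g^{\mathsf H}\Psi g-\operatorname{tr}\Psi$ has variance $\|\Psi\|_F^2$. If $\|\Psi\|\to0$ and $\|\Psi\|_F$ converges, this variable is asymptotically Gaussian, by diagonalization and Lyapunov's theorem. Finitely many such forms converge jointly when their inner products converge.

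*Fact 2.* Let the $x_k$ be independent, with $\|x_k\|^2\le B/\sqrt M$ for a constant $B$. Since the $E_k$ are traceless, for any set $\mathcal J$ of users,
$$\frac1M\mathbb E\Big\|\sum_{k\in\mathcal J}\big(x_kx_k^{\mathsf H}\otimes R_k-\mu\,\mathbb E[x_kx_k^{\mathsf H}]\otimes I\big)\Big\|_F^2\le\frac{B^2}M\Big(\mu^2K+\sum_{j,k}|\Gamma_{jk}|\Big).$$
By (7) and the Cauchy–Schwarz inequality, the last sum is $O(K^{3/2})$. The right side therefore tends to zero.

Put $\nu=1+\mu P$ and $b_0=\sigma PT/(\alpha\nu)$.

### A. Achievability

Mutual information is lower semicontinuous under weak convergence of the joint law [17]. Truncating $u$ therefore loses arbitrarily little in the definition of $c_T$. A uniformly random unitary rotation of $u$ loses nothing, because $W$ is unitarily invariant. By continuity of $c_T$, it suffices to consider a bounded $u$ with $\mathbb E[uu^{\mathsf H}]=(b/T)I$ and $b<b_0$.

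Let $u_k$ be independent copies of $u$, and send
$$x_k=\Big(\frac\nu{\sigma\sqrt M}\Big)^{1/2}u_k.$$
The total power tends to $Pb/b_0<P$. Put $\nu'=1+\mu Pb/b_0\le\nu$. Then $\|\Sigma_X\|=O(1)$, and Fact 2 gives $\|\Sigma_X-\nu'I\|_F^2/M\to0$ in probability.

Define a Hermitian statistic $V_k$ by
$$\operatorname{tr}(HV_k)=\frac{y^{\mathsf H}(H\otimes E_k)y}{\sigma\sqrt M}\quad\text{for all Hermitian }H.$$
Its conditional mean is
$$\mathbb E[V_k\mid X]=\nu\,u_ku_k^{\mathsf H}+\frac\nu{\sigma^2}\sum_{j\ne k}\Gamma_{jk}u_ju_j^{\mathsf H}.$$
By (7), the variance of the last sum tends to zero. We subtract its deterministic mean from $V_k$.

Given $X$, the fluctuation of $\operatorname{tr}(HV_k)$ is a form as in Fact 1. Its spectral norm is $O(M^{-1/2})$, and its variance is
$$\frac{\operatorname{tr}\big[(\Sigma_X(H\otimes E_k))^2\big]}{\sigma^2M}\to\nu'^2\|H\|_F^2\quad\text{in probability}.$$
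Hence $(u_k,V_k)$ converges in law to $(u,\ \nu uu^{\mathsf H}+\nu'W)$, along any sequence $k=k(M)$. Lower semicontinuity and $\nu'\le\nu$ give
$$\liminf_{M\to\infty}\min_kI(x_k;Y)\ge I(u;uu^{\mathsf H}+W).$$
By independence, $I(X;Y)\ge\sum_kI(x_k;Y)$. This proves the lower bound in (8).

### B. Converse

Take any independent inputs that meet the power constraint. Fix $\eta\in(0,1)$ and $B\ge1$. Write $x_k=x_k'+x_k''$, where $x_k'=x_k$ if $\|x_k\|^2\le B/\sqrt M$, and $x_k'=0$ otherwise.

Split $Y=Y'+Y''$. The part $Y'$ contains the inputs $x_k'$ and noise of variance $1-\eta$. The part $Y''$ contains the inputs $x_k''$ and noise of variance $\eta$. Each user appears in at most one part, so the parts are conditionally independent given $X$. Therefore
$$I(X;Y)\le I(X';Y')+I(X'';Y''). \tag{14}$$

*1) Large inputs:* By independence of the users,
$$I(X'';Y'')\le\sum_kI\big(x_k'';\ h_kx_k''^{\mathsf T}+\sqrt\eta Z\big).$$
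After scaling, the $k$th output has covariance $I+\phi(w)\otimes R_k/\sqrt M$, where $w=\sqrt M\|x_k''\|x_k''/\eta$.

Put $e_k=\sqrt M\,\mathbb E\|x_k\|^2$. Then $\Pr(w\ne0)\le e_k/B$ and $\mathbb E\|w\|\le e_k/\eta$. Round the real coordinates of $w$ toward zero to integers. Apply Lemma 1, (13), and (11) with $\xi=1/B$ and $A=B$. The $k$th term is then at most
$$\frac{2T}B+\frac{2Te_k}B\ln(4B^3)+\frac{2\sqrt{2T}\,e_k}{\eta B}+\frac{4Te_k}B.$$
Since $\sum_ke_k\le PT\sqrt M$, we obtain
$$I(X'';Y'')\le c\sqrt M\,\frac{\ln(2B)}B, \tag{15}$$
where $c$ does not depend on $B$, $M$, or the input law.

*2) Normalization of the small inputs:* Define
$$\bar S=(1-\eta)I+\mu\sum_k\mathbb E[x_k'x_k'^{\mathsf H}],\qquad u_k=(\sigma\sqrt M)^{1/2}\bar S^{-1/2}x_k'.$$
Then $\|u_k\|^2\le\sigma B/(1-\eta)$. Concavity of $\lambda\mapsto\lambda/(1-\eta+\mu\lambda)$, applied to the eigenvalues of $\sum_k\mathbb E[x_k'x_k'^{\mathsf H}]$, gives
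$$\sum_k\mathbb E\|u_k\|^2\le\frac{\sigma\sqrt M\,PT}{1-\eta+\mu P}. \tag{16}$$

Fix an integer $m\ge2$, and partition the users into $\lceil K/m\rceil$ sets $\mathcal J$ of size at most $m$. By independence,
$$I(X';Y')\le\sum_{\mathcal J}I(X'_{\mathcal J};Y'\mid X'_{\mathcal J^c}). \tag{17}$$

Consider one term and write $\mathbf u=(u_k)_{k\in\mathcal J}$. Given $X'_{\mathcal J^c}$, whiten the output by
$$\Omega=(1-\eta)I+\sum_{j\notin\mathcal J}x_j'x_j'^{\mathsf H}\otimes R_j.$$
The covariance becomes $I+\Delta(\mathbf u)$, where
$$\Delta(\mathbf u)=\Omega^{-1/2}\Big(\sum_{k\in\mathcal J}x_k'x_k'^{\mathsf H}\otimes R_k\Big)\Omega^{-1/2}.$$
For every $\Omega$, we have $\|\Delta\|=O(M^{-1/2})$ and $\|\Delta\|_F=O(1)$. By Lemma 1 with constant $n$, the conditional information is always $O(1)$. Fact 2 then allows us to assume $\|\Omega-\bar S\otimes I\|_F=o(\sqrt M)$, at a cost of $o(1)$.

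Under this assumption, replacing $\Omega$ by $\bar S\otimes I$ changes $\operatorname{tr}[\Delta(\mathbf u)\Delta(\tilde{\mathbf u})]$ by $O(M^{-1/2})\|\Omega-\bar S\otimes I\|_F=o(1)$. Consequently, uniformly in $\mathbf u$ and $\tilde{\mathbf u}$,
$$\operatorname{tr}[\Delta(\mathbf u)\Delta(\tilde{\mathbf u})]=\sum_{j,k\in\mathcal J}|u_j^{\mathsf H}\tilde u_k|^2\,\frac{\mu^2+\Gamma_{jk}}{\sigma^2}+o(1)=\langle\psi(\mathbf u),\psi(\tilde{\mathbf u})\rangle+o(1), \tag{18}$$
where
$$\psi(\mathbf u)=\Big((u_ku_k^{\mathsf H})_{k\in\mathcal J},\ \frac\mu\sigma\sum_{k\in\mathcal J}u_ku_k^{\mathsf H}\Big).$$

*3) Comparison with an additive Gaussian channel:* Round $\mathbf u$ toward zero on a grid of step $\delta>0$. The result $\hat{\mathbf u}$ takes finitely many values $\mathbf u^i$, with probabilities $p_i$. Let $P_{\mathbf u}=\mathcal{CN}(0,I+\Delta(\mathbf u))$. The information in question is at most the mean over $\mathbf u$ of
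$$\mathrm{KL}\Big(P_{\mathbf u}\,\Big\|\,\sum_ip_iP_{\mathbf u^i}\Big)=-\mathbb E\ln\sum_ip_ie^{\lambda_i},\qquad\lambda_i=\ln\frac{dP_{\mathbf u^i}}{dP_{\mathbf u}}. \tag{19}$$
Under $P_{\mathbf u}$, we can write $\lambda_i=g^{\mathsf H}\Psi_ig+\ln\det(I-\Psi_i)$ with $g\sim\mathcal{CN}(0,I)$ and
$$\Psi_i=I-(I+\Delta(\mathbf u))^{1/2}(I+\Delta(\mathbf u^i))^{-1}(I+\Delta(\mathbf u))^{1/2}.$$
This matrix has spectral norm $O(M^{-1/2})$. It differs from $\Delta(\mathbf u^i)-\Delta(\mathbf u)$ by $O(M^{-1/2})$ in Frobenius norm. Thus
$$\lambda_i=g^{\mathsf H}\Psi_ig-\operatorname{tr}\Psi_i-\tfrac12\|\Psi_i\|_F^2+o(1).$$
By Fact 1 and (18), the vector $(\lambda_i)$ has bounded second moments and is asymptotically distributed as
$$\lambda_i^\circ=\langle\psi(\mathbf u^i)-\psi(\mathbf u),\mathbf W\rangle-\tfrac12\|\psi(\mathbf u^i)-\psi(\mathbf u)\|^2,$$
where $\mathbf W$ is standard Gaussian.

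The function $\ln\sum_ip_ie^{\lambda_i}$ is $1$-Lipschitz in the maximum norm. We may therefore replace $\lambda_i$ by $\lambda_i^\circ$ in (19), with error $o(1)$. The error is uniform in $\mathbf u$ and $(p_i)$, since both range over compact sets and the convergence holds along every convergent sequence of them.

Next, replacing $\mathbf u$ by $\hat{\mathbf u}$ changes each $\lambda_i^\circ$ by $O(\delta(1+\|\mathbf W\|))$. After this replacement, the mean of (19) is exactly $I(\hat{\mathbf u};\psi(\hat{\mathbf u})+\mathbf W)$.

The components of this Gaussian channel are conditionally independent given the input, and $\|\hat u_k\|\le\|u_k\|$. The last component has dimension $T^2$ and amplitude $O(m)$, so it carries $O(\ln m)$ nats. Hence
$$I(X'_{\mathcal J};Y'\mid X'_{\mathcal J^c})\le\sum_{k\in\mathcal J}c_T(\mathbb E\|u_k\|^2)+O(\ln m)+O(\delta)+o(1).$$
The constant in $O(\ln m)$ may depend on $B$ and $\eta$. The constant in $O(\delta)$ may also depend on $m$. All error terms are uniform in $\mathcal J$ and in the input law.

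*4) Passing to the limit:* Sum over $\mathcal J$ in (17), and use (16) with the concavity and monotonicity of $c_T$. Combine the result with (14) and (15). Let $M\to\infty$, then $\delta\to0$, then $m\to\infty$, and then $B\to\infty$. We obtain
$$\limsup_{M\to\infty}\frac C{\sqrt M}\le\frac\alpha T\,c_T\Big(\frac{\sigma PT}{\alpha(1-\eta+\mu P)}\Big).$$
Letting $\eta\to0$ proves (8). ∎
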